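# Y(3940) and Charmonium–Molecule Mixing at Order $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate in closed form the order-$\alpha_s$ correlator between $\bar cc$ and an arbitrary derivative-free scalar hidden-charm four-quark current. For the $D^*\bar D^*$ current used to describe the $Y(3940)$, this is the leading mixing effect that cannot be absorbed by redefining the current. We use it in a matrix QCD sum rule with no adjustable angle and find two levels, at $3.43$ and $4.09$ GeV. Mixing can only raise the upper level, and does so by about 1 MeV. The scheme-independent mixing angle is $|\varphi|\lesssim1.5^\circ$. When radial excitations are allowed, the level shifts stay below 20 MeV. The mass of $3.95$ GeV obtained earlier from a mixed current is an average over the two levels. We also correct the $J/\psi\,\omega$ width of that calculation from $1.7$ to $(6\pm2)$ MeV.

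## I. Introduction

The $Y(3940)$ was discovered by Belle in $B\to KJ/\psi\,\omega$ [1]. It is now identified with the structure seen in $\gamma\gamma\to J/\psi\,\omega$, for which BaBar favors $J^{PC}=0^{++}$ [2]. It is listed as $\chi_{c0}(3915)$, with a mass of 3922 MeV and a width of about 20 MeV [3]. Its prominent hidden-charm decay suggests a four-quark component.

In QCD sum rules (QCDSR) [4], a scalar $D^*\bar D^*$ current gives $(4.13\pm0.10)$ GeV [5]. A later analysis, with higher-order corrections and different stability criteria, gives $(3.90\pm0.18)$ GeV [6]. Albuquerque, Dias, Nielsen and Zanetti [7] added a charmonium term to this current, following Refs. [8,9]. For a mixing angle $\theta=(76\pm5)^\circ$ they obtained $M_Y=(3.95\pm0.11)$ GeV and $\Gamma_{J/\psi\omega}=(1.7\pm0.6)$ MeV. Aliev and Savcı [10] fixed the angle by an orthogonality condition instead and found $(20\pm2)^\circ$.

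Both determinations rest on one diagram, in which the light pair disappears into the quark condensate. To our knowledge, the annihilation of this pair into a gluon has not been calculated for these currents. Normal ordering, as used in Ref. [8], removes the bare light-quark loop but not the loop with a gluon attached. Comparable perturbative terms are known for meson–hybrid mixing [11]. The next-to-leading-order hidden-charm calculation of Ref. [12] treats currents with nonzero isospin, whose light pair cannot annihilate.

In this work we calculate the missing terms for all ten scalar four-quark operators. We then replace the fitted angle by an eigenvalue problem and obtain the masses, the mixing and the corrected decay width.

## II. Mixed Hadronic Current

The current of Ref. [7] is

$$
j_\theta=a\cos\theta\,j_1+\sin\theta\,j_2,\qquad j_1=\bar cc,\qquad j_2=(\bar q\gamma_\mu c)(\bar c\gamma^\mu q),\tag{1}
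$$

with $a=-\langle\bar qq\rangle/\sqrt2$. We take the light quarks massless and write $m=m_c$.

Any derivative-free $0^{++}$ current with this quark content is a combination of ten operators $(\bar c\Gamma c)(\bar q\Gamma q)$, built from five Dirac and two color structures. Only three will contribute:

$$
j_2=c_S(\bar cc)(\bar qq)+c_V(\bar c\gamma_\mu T^ac)(\bar q\gamma^\mu T^aq)+c_T(\bar c\sigma_{\mu\nu}T^ac)(\bar q\sigma^{\mu\nu}T^aq)+\cdots.\tag{2}
$$

Including the fermion sign, the Dirac and color Fierz identities are

$$
\gamma_\mu\otimes\gamma^\mu\to-1\otimes1+\gamma_5\otimes\gamma_5+\tfrac12\gamma_\mu\otimes\gamma^\mu+\tfrac12\gamma_\mu\gamma_5\otimes\gamma^\mu\gamma_5,
$$
$$
1\otimes1\to\tfrac13\,1\otimes1+2\,T^a\otimes T^a .
$$

They give $(c_S,c_V,c_T)=(-\frac13,1,0)$ for the current in Eq. (1). The same rearrangement gives $(\frac1{12},-\frac12,\frac14)$ for $(\bar qi\gamma_5c)(\bar ci\gamma_5q)$ and $(\frac16,-\frac12,\frac14)$ for the scalar diquark current normalized as in Ref. [8].

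As observed in Ref. [8], a four-quark current already contains a two-quark part:

$$
j_2=\kappa\,j_1+\tilde\jmath_2,\qquad \kappa=c_S\langle\bar qq\rangle+O(\alpha_s).\tag{3}
$$

Let $\rho_{11}$, $\rho_{12}$ and $\rho_{22}$ be the spectral densities in the basis $(j_1,\tilde\jmath_2)$. At leading order

$$
\rho_{11}=\frac{3sv^3}{8\pi^2},\qquad v=\sqrt{1-4m^2/s},
$$

and $\rho_{22}$ is the molecular density given in the Appendix of Ref. [7].

The cross term of that paper is $\rho_{mix}=-\langle\bar qq\rangle sv^3/4\pi^2$, which is exactly $2\kappa\rho_{11}$. Apart from gluon-condensate corrections to $\rho_{11}$, its full spectral density is therefore

$$
\rho=\sin^2\theta\,(\rho_{22}+\gamma\rho_{11}),\qquad \gamma=(\kappa+a\cot\theta)^2-\kappa^2.\tag{4}
$$

The term $-\kappa^2$ appears because the diagram with a self-contraction at both vertices was left out. With or without it, Eq. (4) is a sum of two uncoupled correlators. The dynamical mixing lies in $\rho_{12}$, which vanishes at that order.

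## III. Two-Point Correlation Function

We work in Euclidean space, with $\hat p=\gamma_\mu p_\mu$, $S(p)=1/(i\hat p+m)$, $D_\mu=\partial_\mu-igA_\mu$ and $\int_p=\int d^4p/(2\pi)^4$. The off-diagonal correlator is

$$
\Pi(Q^2)=\int d^4x\,e^{-iQx}\langle j_1(x)j_2(0)\rangle .
$$

We keep the unit operator and $\langle\bar qq\rangle$ through order $\alpha_s$, and the mixed and four-quark condensates at their leading orders. Counting $gG$ as order $\alpha_s^0$, the gluon condensate first enters $\rho_{12}$ as $\alpha_s\langle g^2G^2\rangle$. That term is not calculated here.

At this accuracy the light pair in $j_2$ either condenses, giving $c_S\langle\bar qq\rangle\rho_{11}$, or is joined to the charm loop by one gluon. Diagrams with $j_1$ on a separate charm loop are of higher order or have no cut.

One-gluon exchange selects the color-octet operators, through

$$
\langle\bar q\Gamma_AT^aq(0)\,J^b_\nu(y)\rangle=\frac{\delta^{ab}}8\int_ke^{iky}C_{A\nu}(k),\qquad J^b_\nu=\sum_{q'}\bar q'\gamma_\nu T^bq'.
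$$

Parity and current conservation allow only the vector and tensor structures,

$$
C_{\mu\nu}=\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)f_V(k^2),\qquad
C_{\mu\rho,\nu}=(k_\mu\delta_{\rho\nu}-k_\rho\delta_{\mu\nu})f_T(k^2).
$$

At large $k$, the light-quark loop and its condensate insertion give

$$
f_V=-\frac{k^2}{3\pi^2}\ln\frac{k^2}{\mu^2},\qquad f_T=\frac{8\langle\bar qq\rangle}{3k^2}.\tag{5}
$$

The small-$k$ region is expanded in $k$ and gives local condensates,

$$
3\int_kf_V=-\frac49\langle\bar qq\rangle^2,\qquad 6g^2\int_kf_T=m_0^2\langle\bar qq\rangle.\tag{6}
$$

The first relation is vacuum saturation of $\langle\bar q\gamma_\mu T^aq\,J^a_\mu\rangle$. The second follows from $\langle\bar qg\sigma Gq\rangle=-6g^2\int_kf_T$, whose left side is $-m_0^2\langle\bar qq\rangle$ in our Euclidean convention.

The gluon can end on either charm line, and the two diagrams are equal by charge conjugation. Each octet operator thus contributes

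$$
\Pi=-6\int_p\mathrm{tr}\,[S(p-Q)\Sigma(p)S(p)],\qquad
\Sigma(p)=-\frac{g^2}6\int_k\frac{C_{A\nu}(k)}{k^2}\,\Gamma_AS(p+k)\gamma_\nu.\tag{7}
$$

For the functions in Eq. (5), we separate the charm pole from the cut:

$$
\Sigma(p)S(p)=\frac{\delta\kappa}2S(p)+\int_{m^2}^\infty dt\,\frac{U(t)-i\hat p\,W(t)}{t+p^2}+\text{polynomial},\tag{8}
$$

where $\delta\kappa=2\Sigma|_{i\hat p=-m}$.

The polynomial gives only contact terms. The pole gives $\delta\kappa\,\rho_{11}$ with a constant $\delta\kappa$, which we include in $\kappa$. Counterterms add to $\Sigma$ a polynomial in $\hat p$, or a $p$-independent charm tadpole, and so affect only these two pieces. Hence $U$ and $W$ are finite and scheme independent, and four-dimensional Fierz identities suffice for them.

On the two-particle cut of Eq. (7) one has $2p\cdot(p-Q)=s-t-m^2$. This gives

$$
\rho(s)=\frac3{4\pi^2s}\int_{m^2}^{(\sqrt s-m)^2}dt\,R\,\big[(s-t-m^2)W-2mU\big],\tag{9}
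$$

with $R=\sqrt{(s+m^2-t)^2-4sm^2}$. The condensates in Eq. (6) produce multiple poles at $p^2=-m^2$, which are obtained from the same formula by differentiating in $t$.

The integrals are done in Appendix A. We define

$$
z=\frac s{m^2},\qquad L=\ln\frac{1+v}{1-v},\qquad L_+=\mathrm{Li}_2\Big(\frac{1+v}2\Big)-\mathrm{Li}_2\Big(\frac{1-v}2\Big).
$$

For any current of the form (2), the result is

$$
\boxed{\rho_{12}=c_V\rho_V+c_T\rho_T}\tag{10}
$$

with

$$
\rho_V=\frac{\alpha_sm^5}{288\pi^5}F(z)+\frac{\alpha_sm\langle\bar qq\rangle^2}{27\pi s}\Big(\frac7v-\frac1{v^3}\Big),\tag{11}
$$

$$
F=2v(z^2-25z+30)+24\Big(z-3+\frac5z\Big)L+6(z-6)(L\ln z-2L_+)-12zv^3L^2,\tag{12}
$$

$$
\rho_T=\frac{\alpha_sm^2\langle\bar qq\rangle}{4\pi^3}\Big[v(z-6)-2\Big(z-6+\frac6z\Big)L\Big]+\frac{m_0^2\langle\bar qq\rangle}{8\pi^2}\,\frac{1-5/z}{v}.\tag{13}
$$

The $v^{-3}$ singularity is integrated as a Hadamard finite part. For the isoscalar combination $(j_2^u+j_2^d)/\sqrt2$, both $\kappa$ and $\rho_{12}$ gain a factor $\sqrt2$, while the leading-order $\rho_{22}$ is unchanged. Since the $D^*\bar D^*$ current has $c_T=0$, its mixing through dimension six begins at order $\alpha_s$.

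We now turn to the sum rule. The $\chi_{c0}(1P)$ couples to $j_1$ and lies below the $Y$, so the hadronic side needs at least two poles. Define

$$
B_{ij}=\int_{4m^2}^{s_0}ds\,\rho_{ij}\,e^{-s/M_B^2},\qquad B'_{ij}=\int_{4m^2}^{s_0}ds\,s\,\rho_{ij}\,e^{-s/M_B^2}.
$$

For two poles with residues $\lambda_i^\pm$, one has $B_{ij}=\sum_\pm\lambda_i^\pm\lambda_j^\pm e^{-M_\pm^2/M_B^2}$. The masses then solve $\det(B'-M^2B)=0$, as in the variational method of lattice QCD [13]. With $s_{ij}=B'_{ij}/B_{ij}$ and $c=B_{12}/\sqrt{B_{11}B_{22}}$, this equation is

$$
(M^2-s_{11})(M^2-s_{22})=c^2(M^2-s_{12})^2.\tag{14}
$$

Its roots are invariant under any change of basis. They do not depend on $\theta$, $a$ or $\kappa$.

Positivity of $B$ implies $c^2<1$. The left side of Eq. (14) minus the right side is then an upward parabola in $M^2$, and it is nonpositive at $s_{11}$ and at $s_{22}$. Therefore

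$$
M_-^2\le s_{11},\qquad M_+^2\ge s_{22}.\tag{15}
$$

This is the usual interlacing of variational levels [14], and it holds for any size of the off-diagonal term. Mixing with the ground-state charmonium cannot lower the molecular level.

A mixing angle can be defined without reference to the normalization of either current. Let $\sin^2\varphi$ be the fraction of $B_{11}$ carried by the upper level, so that $s_{11}=M_-^2\cos^2\varphi+M_+^2\sin^2\varphi$. For small $c$, Eq. (14) gives

$$
M_+^2-s_{22}\simeq\frac{c^2(s_{22}-s_{12})^2}{s_{22}-s_{11}},\qquad
|\varphi|\simeq\frac{|c\,(s_{12}-s_{11})|}{s_{22}-s_{11}}.\tag{16}
$$

### A. Numerical Analysis

We use the isoscalar $D^*\bar D^*$ current and inputs within the ranges of Ref. [7]:

- $m=1.27$ GeV and $s_0=12m^2=(4.40\ \text{GeV})^2$;
- $\langle\bar qq\rangle=-(0.23\ \text{GeV})^3$ and $m_0^2=0.8\ \text{GeV}^2$, with vacuum saturation;
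- $\langle g^2G^2\rangle=0.88\ \text{GeV}^4$ and $\langle g^3G^3\rangle=0.58\ \text{GeV}^6$.

We take $\alpha_s=0.5$, corresponding to a scale near 1 GeV. Both $c$ and $\varphi$ scale linearly with this choice. We keep $\rho_{11}$ at leading order and take $\rho_{22}$ through dimension eight from Ref. [7]. The first moment of the dimension-eight term is obtained by differentiating its Borel transform.

The integrals in Table I were evaluated by hand to about 1%. We used Simpson's rule with unit step in $z$ for terms that vanish rapidly at threshold, and Bessel functions with the continuum tail subtracted for the others.

**Table I.** The sum rule at $m^2/M_B^2=2/3,\ 5/8,\ 3/5$, spanning the Borel window of Ref. [7].

| $M_B^2$ (GeV$^2$) | 2.42 | 2.58 | 2.69 |
|---|---|---|---|
| $B_{11}$ ($10^{-2}$ GeV$^4$) | 0.89 | 1.21 | 1.45 |
| $B_{22}$ ($10^{-6}$ GeV$^{10}$) | 0.97 | 1.50 | 1.94 |
| $B_{12}$, perturbative ($10^{-6}$ GeV$^7$) | 1.92 | 2.81 | 3.54 |
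| $B_{12}$, four-quark ($10^{-6}$ GeV$^7$) | 1.34 | 1.59 | 1.75 |
| $s_{11}$ (GeV$^2$) | 11.54 | 11.75 | 11.89 |
| $s_{22}$ (GeV$^2$) | 16.98 | 16.69 | 16.58 |
| $s_{12}$, perturbative (GeV$^2$) | 14.65 | 14.83 | 14.93 |
| $s_{12}$, four-quark (GeV$^2$) | 6.44 | 6.47 | 6.49 |
| $c$ | 0.035 | 0.033 | 0.032 |
| $M_-$ (GeV) | 3.40 | 3.43 | 3.45 |
| $M_+$ (GeV) | 4.12 | 4.09 | 4.07 |
| $M_+-\sqrt{s_{22}}$ (MeV) | 0.9 | 0.6 | 0.5 |

The lower level is the $\chi_{c0}(1P)$, whose measured mass is 3.415 GeV. The upper level, $M_+=4.09$ GeV, retains the uncertainty of about $0.1$ GeV of the diagonal sum rule [5].

The two contributions to $c(s_{12}-s_{11})$ nearly cancel. At the central point they are $+0.064$ and $-0.062\ \text{GeV}^2$. We do not rely on this cancellation and add their moduli, which gives

$$
|\varphi|\lesssim1.5^\circ\tag{17}
$$

across the window. Because the four-quark term is comparable to the perturbative one, Eq. (17) and the last row of Table I set the scale of the mixing and are not precision values. An off-diagonal element three times larger would still shift $M_+$ by less than 10 MeV, and upward.

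We can now interpret the earlier result. Equation (4) leads to the mass ratio

$$
\mathcal R=w\,s_{11}+(1-w)\,s_{22},\qquad w=\frac{\gamma B_{11}}{B_{22}+\gamma B_{11}}.\tag{18}
$$

At $\theta=76^\circ$ and the central Borel mass, $w=0.15$ and $\sqrt{\mathcal R}=3.99$ GeV, consistent with Ref. [7]. The reduction below $M_+$ is due to a 15% contamination by the $\chi_{c0}(1P)$.

At leading order the contamination is absent when $\kappa+a\cot\theta=0$, that is, at $\theta=115^\circ$. Beyond leading order $\theta$ depends on the renormalization scale, since $\kappa$ contains $(\alpha_sm^3/18\pi^3)\ln^2(\mu^2/m^2)$. The coefficient, $1.8\times10^{-3}\ \text{GeV}^3$, is almost as large as the whole fitted admixture, $a\cot76^\circ=2.1\times10^{-3}\ \text{GeV}^3$.

Equation (15) leaves open a downward shift from mixing with a radial excitation such as the $\chi_{c0}(2P)$. This shift can be bounded for any number of levels. Assign the region below $s_*=8m^2=(3.59\ \text{GeV})^2$ to the $1P$ state, and consider trial states

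$$
u_1(P^2)\,j_1|0\rangle+u_2(P^2)\,\tilde\jmath_2|0\rangle .
$$

Here $u_1$ and $u_2$ range over any finite-dimensional spaces of real weights on $[s_*,s_0]$. The squared mass of such a state is the mean of $s$ with weight

$$
u_1^2\rho_{11}+2u_1u_2\rho_{12}+u_2^2\rho_{22}.
$$

Suppose $|\rho_{12}|\le\epsilon\sqrt{\rho_{11}\rho_{22}}$ on the interval. The weight is then the unmixed one times $1+\eta(s)$, with $|\eta|\le\epsilon$. Denoting unmixed averages by $\langle\cdot\rangle_0$, the mean changes by

$$
|\delta M^2|=\frac{|\langle(s-\langle s\rangle_0)\,\eta\rangle_0|}{1+\langle\eta\rangle_0}\le\frac{\epsilon\,(s_0-s_*)}{2(1-\epsilon)}.\tag{19}
$$

We used the fact that a mean absolute deviation is at most half the range. Since Eq. (19) holds for every trial state, the min–max principle extends it to every eigenvalue.

**Table II.** The normalized mixing density above the $1P$ region.

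| $z$ | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|
| $F(z)$ | 1.71 | 3.70 | 6.80 | 11.2 | 17.1 |
| $\rho_{22}$ ($10^{-5}$ GeV$^8$) | 2.11 | 5.26 | 11.4 | 22.4 | 40.4 |
| $\rho_{12}/\sqrt{\rho_{11}\rho_{22}}$ | 0.024 | 0.029 | 0.032 | 0.034 | 0.036 |

In this region the four-quark term is at most 2% of $\rho_{12}$. Table II allows $\epsilon=0.04$, so $|\delta M^2|\le0.14\ \text{GeV}^2$ and

$$
|\delta M|<20\ \text{MeV}.\tag{20}
$$

This applies to any sum rule built from these densities on this interval, whatever the Borel mass. Nearly degenerate levels may still mix with a large angle. However, mixing cannot supply the 170 MeV between $M_+$ and the observed mass.

## IV. The $Y(3940)\to J/\psi\,\omega$ Decay Width

If the upper level is nevertheless identified with the observed state, the width of Ref. [7] needs two corrections. We keep the vertex, flavor normalization, three-point expansion and physical mass used there, and do not rederive them.

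First, $j_1$ does not contribute to that three-point sum rule, which therefore fixes only $\lambda_Yg_{Y\psi\omega}/\sin\theta$. By Eq. (4), the residue used there satisfies

$$
\lambda_Y^2/\sin^2\theta=(B_{22}+\gamma B_{11})\,e^{M_Y^2/M_B^2}.
$$

For the current that decouples from the lower level, only $B_{22}$ remains, up to terms of order $c^2$. At fixed $M_Y$, the squared coupling thus increases by $1/(1-w)=1.18$.

Second, the vertex tensor $q^\mu p'^\nu-(p'\cdot q)g^{\mu\nu}$ is transverse, and its square is $M_\psi^2M_\omega^2+2(p'\cdot q)^2$. A scalar has no initial spin to average over, so

$$
\Gamma=\frac{g_{Y\psi\omega}^2\,|\mathbf p|}{8\pi M_Y^2}\Big[M_\psi^2M_\omega^2+\tfrac12(M_Y^2-M_\psi^2-M_\omega^2)^2\Big].\tag{21}
$$

The formula in Ref. [7] contains an additional factor $1/3$. Together, the two corrections give

$$
\Gamma_{Y\to J/\psi\,\omega}=3\times1.18\times(1.7\pm0.6)\ \text{MeV}=(6\pm2)\ \text{MeV}.\tag{22}
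$$

The error is the rescaled error of Ref. [7]. The result no longer depends on $\theta$ and lies below the measured total width.

## V. Summary and Conclusions

We have calculated the mixing of $\bar cc$ with all derivative-free scalar hidden-charm four-quark currents, including the three-loop perturbative term with its full charm-mass dependence. After a constant multiple of $\bar cc$ is removed, the mixing is given by the two scheme-independent functions in Eqs. (11)–(13).

For the $D^*\bar D^*$ current, the previously used cross term is entirely of the removable kind. The angle-free sum rule separates the $\chi_{c0}(1P)$ from a level at $4.09$ GeV, which mixing shifts upward by about 1 MeV. Allowing radial excitations changes the levels by less than 20 MeV. The agreement found with the mixed current is therefore not evidence that the $Y(3940)$ is a mixed state.

This does not exclude a molecular interpretation, because the diagonal sum rule has larger uncertainties of its own [5,6]. Our numerical estimates assume quark–hadron duality and omit the $\alpha_s\langle g^2G^2\rangle$ term, whereas the direction of the shift in Eq. (15) is independent of that term. Currents with $c_T\ne0$, such as $D\bar D$ and scalar diquark currents, mix already at order $\alpha_s^0$, and Eq. (13) provides the input needed to study them.

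## Appendix A: Spectral Densities for the Off-Diagonal Correlation Function

We set $m=1$ and $D=p^2+1$. Unmarked $t$ integrals run from 1 to $(\sqrt z-1)^2$.

**Vector operator, large $k$.** The Ward identity reduces the $k_\mu k_\nu$ part of $C_{\mu\nu}$ to the scalar–vector two-point function, which vanishes by charge conjugation. For the remainder we use

$$
\gamma_\mu S(l)\gamma_\mu=\frac{2i\hat l+4}{l^2+1},\qquad -\ln k^2=\int_0^\infty\frac{du}{u+k^2}+\text{const}.
$$

The spectral density of $\Sigma$ at $p^2=-t$ is then $-g^2(4I_0+2i\hat pI_1)/18\pi^2$, where

$$
\{I_0,I_1\}=\int_0^{(\sqrt t-1)^2}\!du\,\frac{\sqrt{(t+1-u)^2-4t}}{16\pi^2t}\Big\{1,\frac{t+1-u}{2t}\Big\}
=\Big\{\frac{t-1/t-2\ln t}{32\pi^2},\frac{(t-1)^3}{96\pi^2t^2}\Big\}.
$$

Multiplying by $S(p)$ gives

$$
U=\frac{g^2(2I_0-tI_1)}{9\pi^2(t-1)},\qquad W=\frac{g^2(2I_0-I_1)}{9\pi^2(t-1)}.
$$

Equation (9) then yields the first term of Eq. (11), with

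$$
zF=\int dt\,R\Big[-3t+5z-29+\frac{8z-17}t-\frac{z-1}{t^2}+12\ln t-12(z-4)\frac{\ln t}{t-1}\Big].\tag{A1}
$$

Substitute $t=(\sqrt z-e^\xi)(\sqrt z-e^{-\xi})$, so that $dt/R=-d\xi$ and $0\le\xi\le L/2$. The required integrals are

$$
\begin{aligned}
\int R\,dt&=\tfrac12z^2v-zL, &\int tR\,dt&=\tfrac16z^2(z+11)v-z(z+1)L,\\
\int\frac Rt\,dt&=(z-2)L-zv, &\int\frac R{t^2}\,dt&=zv-\frac{z+2}{z-1}L,\\
\int R\ln t\,dt&=\tfrac12(z^2-2)L-\tfrac14z(3z+2)v-2zX,\quad &\int\frac{R\ln t}{t-1}\,dt&=zv-(z-2)L-zX+zvZ.
\end{aligned}\tag{A2}
$$

The two transcendental integrals here are

$$
X=\int\frac{\ln t}R\,dt=\int_{-L/2}^{L/2}d\xi\,\ln(\sqrt z-e^\xi)=\tfrac12L\ln z-L_+,
$$

$$
Z=zv\int\frac{\ln t\,dt}{(t-1)R}=\int_1^\infty\frac{d\zeta}\zeta\ln\frac{(\zeta+e^{3L/2})(\zeta+e^{-3L/2})}{(\zeta+e^{L/2})(\zeta+e^{-L/2})}=L^2.
$$

For $Z$ we substituted $\zeta=\sinh(L/4+\xi/2)/\sinh(L/4-\xi/2)$ and used $\mathrm{Li}_2(-e^b)+\mathrm{Li}_2(-e^{-b})=-\pi^2/6-b^2/2$. Inserting Eq. (A2) into Eq. (A1) gives Eq. (12).

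**Vector operator, small $k$.** The term of order $k^0$ in the charm loop is a derivative of the vanishing scalar–vector function. At order $k^2$, angular averaging replaces $S(p+k)$ by $\frac18k^2\Box_pS(p)$. With Eq. (6),

$$
\Sigma S=\frac{2g^2\langle\bar qq\rangle^2}{81}\Big[-\frac1{D^2}-\frac1{D^3}-\frac2{D^4}-i\hat p\Big(\frac1{D^3}-\frac2{D^4}\Big)\Big].
$$

In Eq. (9), $1/D^n$ acts as $(-\partial_t)^{n-1}/(n-1)!$ at $t=1$. Acting on $R$, it gives $R_2=1/v$, $R_3=-2/(z^2v^3)$ and $R_4=2/(z^3v^5)$. The bracket above therefore contributes

$$
3R_2+(z-2)R_3-2(z-4)R_4=\frac12\Big(\frac7v-\frac1{v^3}\Big),
$$

which gives the second term of Eq. (11). Its Borel transform follows from

$$
\int_4^\infty\frac{dz}z\Big(\frac7v-\frac1{v^3}\Big)e^{-\beta z}=e^{-2\beta}\big[(6+4\beta)K_0(2\beta)+4\beta K_1(2\beta)\big].
$$

**Tensor operator.** The Dirac algebra in Eq. (7) gives

$$
\Sigma=g^2\int_k\frac{f_T}{k^2}\,\frac{k\cdot(p+k)-i\hat k}{(p+k)^2+1},\qquad \Sigma S=g^2(b_0S-i\hat p\,b_1),
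$$

where

$$
b_0=\int_k\frac{f_T}{(p+k)^2+1},\qquad p_\mu b_1=\int_k\frac{k_\mu f_T}{k^2[(p+k)^2+1]}.
$$

At large $k$, the spectral densities of $b_0$ and $b_1$ are $\langle\bar qq\rangle/6\pi^2$ times $1-1/t$ and $-1/t^2$, respectively. Hence

$$
\{U,W\}=-\frac{g^2\langle\bar qq\rangle}{6\pi^2}\Big\{\frac1t,\frac1t+\frac1{t^2}\Big\},\qquad
\rho=\frac{\alpha_s\langle\bar qq\rangle}{2\pi^3z}\int dt\,R\Big[1-\frac{z-4}t-\frac{z-1}{t^2}\Big].
$$

With Eq. (A2), this is the first term of Eq. (13). At small $k$ one finds $\Sigma S=m_0^2\langle\bar qq\rangle(1-i\hat p/2)/6D^2$, which gives the second term.

**Checks.** We restore $m$.

1. On shell, the angular average of $\gamma_\mu S(p+k)\gamma_\mu$ contains $-4m^3/k^4$ at large $k$. Thus $\delta\kappa_V=(\alpha_sm^3/18\pi^3)\ln^2(\mu^2/m^2)+\cdots$. At large $z$, Eq. (12) contains $-6z\ln^2z$. The double logarithms of $m$ multiplying $m^3s$ cancel between $\delta\kappa_V\rho_{11}$ and $\rho_V$, as mass factorization requires.

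2. Likewise, $\delta\kappa_T=(4\alpha_s/3\pi)\langle\bar qq\rangle\ln(\mu^2/m^2)+\cdots$ cancels the leading mass logarithm in Eq. (13).

3. Integrating out charm gives the octet vector operator the expectation value $-(2\alpha_s/27\pi)\langle\bar qq\rangle^2\ln m^2$. The identity $\Pi(0)=-\partial_m\langle j_2\rangle$ then requires $4\alpha_s\langle\bar qq\rangle^2/27\pi m$. The dispersion integral of the second term in Eq. (11) has this value.

4. For $m\to0$ and $c_T=1/4$, the last term of Eq. (13) becomes $m_0^2\langle\bar qq\rangle/32\pi^2$, in agreement with Eq. (A2) of Ref. [8].
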